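\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[A short proof of the equivariant Pieri rules]
{A short proof of the equivariant Pieri rules for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant Pieri rules of Li and Ravikumar for
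Grassmannians of types $B$, $C$ and $D$. Multiplication by the Chern polynomial
of the quotient bundle is read off from the matrix of a single reflection, acting
on a Grassmannian of rank one higher. Expanding this reflection in simple
reflections produces the rules. We use no projected Richardson varieties and no
earlier Pieri or Chevalley formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega$ be a non-degenerate form on $V=\C^N$, skew-symmetric or symmetric,
and let $X=IG_\omega(m,N)$ be the variety of $m$-dimensional subspaces on which
$\omega$ vanishes. A maximal torus $T$ of the isometry group acts on $X$, and the
classes of the Schubert varieties $X_\la$ form a basis of $H_T^*(X)$ over
$H_T^*(\mathrm{pt})$. By a theorem of Graham \cite{Graham}, the structure
constants of this basis have nonnegative coefficients when written in the negative
simple roots. An equivariant Pieri rule makes this positivity visible for the
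products
\[
[X_\la]\cdot[X_p]=\sum_\mu N^\mu_{\la,p}\,[X_\mu],
\]
where $X_p$ is the special Schubert variety of codimension $p$.

In ordinary cohomology these products were computed by Hiller and Boe \cite{HB}
for maximal isotropic subspaces, and by Buch, Kresch and Tamvakis \cite{BKT} in
general. The latter use triple intersections, as Sottile \cite{Sottile} had done
in the maximal case. The equivariant rules were found by Li and Ravikumar
\cite{LR}. They express $N^\mu_{\la,p}$ through \emph{restriction coefficients}
$N^\nu_{\nu,p'}$, the values of special classes at fixed points, for which
positive formulas are known.

In this paper we give a new proof of their rules. We state the symplectic case
here. Schubert varieties are indexed by Schubert symbols $\la\subset[1,N]$, and
$|\la|$ is the codimension of $X_\la$. The rule involves a relation $\la\to\mu$,
two sets $\cL_{\la,\mu}$ and $\cQ_{\la,\mu}$, and a set $\nu_\cI\subset[1,N]$ for
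each $\cI\subset\cQ_{\la,\mu}$, all defined in Section \ref{S:C}. Let $F$ denote
restriction of weights from the diagonal torus of $GL(N,\C)$ to $T$.

\begin{thm}[Equivariant Pieri rule for $SG(m,2n)$, {\cite[Theorem 1.1]{LR}}]
\label{T:intro}
For $1\le p\le 2n-m$, the coefficient $N^\mu_{\la,p}$ vanishes unless $\la\to\mu$
and $|\mu|\le|\la|+p$. Under these two conditions,
\[
N^\mu_{\la,p}=\sum_{\cI\subset\cQ_{\la,\mu}}
F\Big(N^{\nu_\cI}_{\nu_\cI,p'}\big(Gr(m',2n)\big)\Big),
\]
with $m'=m+|\mu|-|\la|$ and $p'=p+|\la|-|\mu|$.
\end{thm}

\noindent
The orthogonal rules are Theorems \ref{T:B} and \ref{T:D}. We also prove the
accompanying nonvanishing statements. In type $D$ one boundary case of the
statement in \cite{LR} needs a correction; see Example \ref{E:D}.

The proof in \cite{LR} rests on the study in \cite[\S5]{BKT} of the projected
Richardson variety, the union of the spaces $\P(\Sigma)$ for $\Sigma$ in a
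Richardson variety (see also \cite{Ravi}). One has to know that its dimension
drops unless $\la\to\mu$. When $\la\to\mu$, one has to know that it is a complete
intersection with explicit equations, and that its general point lies on only one
$\P(\Sigma)$. We need none of these facts.

Our argument has two steps. All the classes $[X_p]$ are determined by the Chern
polynomial $C(z)$ of the quotient bundle, so it is enough to expand
$C(z)\cdot[X_\la]$. Add a hyperbolic plane with weights $\pm z$ to $V$, and let $r$
be the reflection exchanging its two isotropic lines. Each of the two lines gives a
copy of $X$ in $IG_\omega(m+1,N+2)$, and $r$ carries the first copy onto the
second. The normal bundle of the second copy has Euler class $C(z)$, or $2zC(z)$ in
type $C$. By the self-intersection formula, multiplication by this class is a block
of the matrix of $r$ in the Schubert basis. This is the first step. For the second,
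write
\[
r=s_0s_1\cdots s_n\cdots s_1s_0 .
\]
A simple reflection sends a Schubert class to a sum of at most two terms. Removing
the two outer factors therefore gives a four-term recursion, whose solution is
\begin{equation}\label{E:product}
C(z)\cdot[X_\la]=\sum_{\mu:\ \la\to\mu}(2z)^{\#\cQ_{\la,\mu}}
\prod_{c\in\cL_{\la,\mu}}(z+t_c)\;[X_\mu]
\end{equation}
in all three types. Here $t_1,\dots,t_N$ are the weights of $V$. The coefficient in
\eqref{E:product} appears in \cite{LR} as the class of the projected Richardson
variety. From this point we follow Li and Ravikumar, and split each factor $2z$ as
$(z+t_c)+(z-t_c)$.

The first step adapts an idea of Maulik and Okounkov \cite{MO}, for whom the vacuum
matrix element of a geometric $R$-matrix is multiplication by a characteristic
class. Gorbounov and Korff \cite{GK} treat type $A$ Grassmannians by transfer
matrices, and \cite{Li,Nak} construct the boundary analogues of geometric
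$R$-matrices. The operator in our second step is a product of the kind used in the
restriction formula of \cite{AJS,Billey}. Its palindromic shape occurs in the work
of Sklyanin \cite{Skl} and of Fomin and Kirillov \cite{FK}. A non-equivariant link
between the type $C$ Pieri rule and reduced words was found by Tamvakis \cite{Tam},
who starts from the Pieri rule.

Recently Samuel \cite{Samuel} obtained chain and subword Pieri rules in types $B$,
$C$ and $D$. They are more general, as they allow complete flags and two sets of
equivariant parameters, but they are not claimed to be Graham-positive term by term.
Samuel, and in type $A$ Fan, Guo, Li and Xiong \cite{FGLX}, use the left Weyl group
action to identify a proposed formula with the product. In our proof the action
produces the formula, so there is no compatibility with the action to check.

Section \ref{S:grass} fixes notation. Section \ref{S:coh} contains the geometry and
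derives the recursion. Sections \ref{S:C}--\ref{S:D} solve it and deduce the rules
in types $C$, $B$ and $D$. The appendix gives a positive formula for the type $A$
restriction coefficients.

\section{Grassmannians of types $B$, $C$ and $D$}\label{S:grass}

The variety $X=IG_\omega(m,N)$, where $1\le m\le n$, is one of the following:
\begin{enumerate}
\item[$B_n$:] $OG(m,2n+1)$, with $\omega$ symmetric and $N=2n+1$;
\item[$C_n$:] $SG(m,2n)$, with $\omega$ skew-symmetric and $N=2n$;
\item[$D_n$:] $OG(m,2n)$, with $\omega$ symmetric and $N=2n\ge4$.
\end{enumerate}
Put $\bar c=N+1-c$, and let $\one_S$ be $1$ if the statement $S$ is true and $0$
otherwise. Choose a basis with $\omega(e_c,e_d)=\one_{d=\bar c}$ for $c\le d$, and
set $E_k=\langle e_1,\dots,e_k\rangle$. Let $G$ be $Sp(V)$ or $SO(V)$. Its
diagonal, upper triangular and lower triangular subgroups are $T$, $B$ and $B^-$.

A \emph{Schubert symbol} is a set $\la=\{\la_1<\dots<\la_m\}\subset[1,N]$ with
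$\la\cap\bar\la=\emptyset$. It determines the fixed point
$\Sigma_\la=\langle e_c:c\in\la\rangle$ and the varieties
$X_\la=\overline{B\Sigma_\la}$ and $X^\la=\overline{B^-\Sigma_\la}$. Recall that
$X_\la$ meets $X^\mu$ only if $X_\mu\subset X_\la$.

Given $p\ge1$, put
\[
\delta=\begin{cases}
1&\text{in type $B$ if $p>n-m$, and in type $D$ if $p\ge n-m$,}\\
0&\text{otherwise,}
\end{cases}
\]
and $n_p=N+1-m-p-\delta$. We assume $n_p\ge1$, and note that $n_p\le n$ when
$\delta=1$. The special Schubert variety is
$X_p=\{\Sigma\in X:\Sigma\cap E_{n_p}\ne0\}$. (In $OG(n,2n)$ it consists of one
Schubert variety from each connected component.) It contains $X_\mu$ exactly when
$\mu_1\le n_p$.

We identify a symbol $\la$ with the \emph{word} $(\la(1),\dots,\la(n))$ in the
ordered alphabet $\{-<\circ<+\}$, where $\la(i)$ is $+$ if $i\in\la$, is $-$ if
$\bar i\in\la$, and is $\circ$ otherwise. Negation exchanges $+$ and $-$ and fixes
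$\circ$. A pair of symbols $\la,\mu$ has the \emph{height function}
\[
h(c)=\#(\mu\cap[1,c])-\#(\la\cap[1,c]),\qquad 0\le c\le N.
\]
We have $h\ge0$ if and only if $\mu_j\le\la_j$ for all $j$, and in that case
\begin{equation}\label{E:height}
h(c)=\#\{j:\mu_j\le c<\la_j\}.
\end{equation}

\section{Equivariant cohomology}\label{S:coh}

\subsection{Basic properties}
Let $t_c$ be the weight of $e_c$. Thus $t_{\bar c}=-t_c$ and
$H_T^*(\mathrm{pt})=\Lambda:=\Z[t_1,\dots,t_n]$. The simple roots are
$t_i-t_{i+1}$ for $i<n$, together with $t_n$, $2t_n$ or $t_{n-1}+t_n$ in types $B$,
$C$ and $D$ respectively. For a type $A$ Grassmannian $Gr(m',N)$ we use the
diagonal torus of $GL(N,\C)$, with weights $\hat t_1,\dots,\hat t_N$. The map $F$
is given by $F(\hat t_c)=t_c$.

We use the following standard facts; see \cite{AF}. The coefficient of $[X_\mu]$ in
a class $\gamma$ is $\int_X\gamma\cdot[X^\mu]$. A class is determined by its
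restrictions $\gamma|_\kappa$ to the points $\Sigma_\kappa$, and
$N^\kappa_{\kappa,p}=[X_p]|_\kappa$. Integrals can be computed by localization. A
closed embedding $\jmath$ of smooth varieties with normal bundle $\mathcal N$
satisfies $\jmath^*\jmath_*\gamma=e(\mathcal N)\cdot\gamma$, where $e$ is the
equivariant Euler class.

An isometry $g$ that permutes the lines $\C e_c$ normalizes $T$. It therefore acts
on the ring $H_T^*(X)$, with $g(t_c)=t_{g(c)}$ and $g[Y]=[gY]$. The next formula is
well known \cite{Knutson,MNS}. In it we regard a symbol $\kappa$ as the weight
$\sum_{c\in\kappa}t_c$, and take $t_1,\dots,t_n$ to be orthonormal.

\begin{lemma}\label{L:simple}
Let $s\in G$ represent the reflection in a simple root $\alpha$. Then
\[
s[X_\kappa]=[X_\kappa]+\one_{(\alpha,\kappa)>0}\;\alpha\,[X_{s\kappa}].
\]
\end{lemma}

\begin{proof}
Let $P_\alpha=B\cup BsB$. If $(\alpha,\kappa)\le0$, then $X_\kappa$ is
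$P_\alpha$-stable. Otherwise the action map $P_\alpha\times^BX_\kappa\to X_{s\kappa}$
is birational, and it identifies the fibers over the points $B$ and $sB$ of
$P_\alpha/B\cong\P^1$ with $X_\kappa$ and $sX_\kappa$. Pull back the relation
$[sB]-[B]=\alpha$ from $\P^1$ and push it forward to $X$.
\end{proof}

\subsection{Reduction to the Chern polynomial}
Let $\mathcal S$ be the tautological subbundle on $X$, and set
\[
C(z)=\sum_i c_i^T(V/\mathcal S)\,z^{N-m-i},\qquad
C_\nu(z)=\prod_{c\in[1,N]\setminus\nu}(z+t_c)\quad\text{for }\nu\subset[1,N].
\]
Then $C(z)|_\kappa=C_\kappa(z)$. Define $P_\la^\mu\in\Lambda[z]$ by
\begin{equation}\label{E:defP}
C(z)\cdot[X_\la]=\sum_\mu P_\la^\mu(z)\,[X_\mu].
\end{equation}
This polynomial is homogeneous of degree $N-m+|\la|-|\mu|$. For a rational function
$R(z)$ regular at $-t_1,\dots,-t_k$, put
\[
\Phi_k(R)=\sum_{c=1}^k\frac{R(-t_c)}{\prod_{d\le k,\,d\ne c}(t_d-t_c)}
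=\sum_{c=1}^k\operatorname*{Res}_{z=-t_c}\frac{R(z)}{(z+t_1)\cdots(z+t_k)}.
\]

\begin{lemma}\label{L:special}
Let $k=n_p$.
\begin{enumerate}
\item[(a)] $[X_p]|_\kappa=\Phi_k\big(C_\kappa/(2z)^\delta\big)$ for every Schubert
symbol $\kappa$.
\item[(b)] $N^\mu_{\la,p}=\Phi_k\big(P_\la^\mu/(2z)^\delta\big)$.
\item[(c)] If $\nu\subset[1,N]$ has $m'\ge1$ elements and $k=N+1-m'-p'$ with
$p'\ge0$, then $F\big(N^\nu_{\nu,p'}(Gr(m',N))\big)=\Phi_k(C_\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the variety of isotropic lines, and $Z_k=Z\cap\P(E_k)$. Let $\pi$ and
$\psi$ be the projections from $\P(\mathcal S)$ to $X$ and $Z$. A general member of
$X_p$ meets $E_k$ in a line, so $[X_p]=\pi_*\psi^*[Z_k]$. If $\delta=0$, then
$[Z_k]$ is the pullback of $[\P(E_k)]$ from $\P(V)$, and its value at $\C e_c$ is
$\prod_{d>k}(t_d-t_c)$. If $\delta=1$, then $Z_k=\P(E_k)$ lies in the quadric $Z$,
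and this product must be divided by the normal weight $-2t_c$ of $Z$. Localization
on the fiber $\P(\Sigma_\kappa)$ of $\pi$ now gives
\begin{equation}\label{E:local}
[X_p]|_\kappa=\sum_{c\in\kappa,\ c\le k}
\frac{\prod_{d>k}(t_d-t_c)}{(-2t_c)^\delta\prod_{d\in\kappa,\,d\ne c}(t_d-t_c)}.
\end{equation}
This agrees with (a) term by term. The same computation on $Gr(m',N)$, with
$Z=\P(V)$ and $\delta=0$, proves (c). For (b), restrict \eqref{E:defP} to each fixed
point, apply the $\Lambda$-linear map $R\mapsto\Phi_k(R/(2z)^\delta)$, and use (a).
\end{proof}

\subsection{First step: the Chern polynomial as a reflection}
Extend $\omega$ to $\wt V=\C e_0\oplus V\oplus\C e_{N+1}$ by the formula of Section
\ref{S:grass}, and let $\wt X=IG_\omega(m+1,N+2)$. The torus $\C^*\times T$ of
$\wt V$ has one new weight $t_0=z$, and its factor $\C^*$ acts trivially on $X$.
Words for $\wt X$ have positions $0,1,\dots,n$. Let $r$ be an isometry that is the
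identity on $V$ and exchanges the lines $\C e_0$ and $\C e_{N+1}$. Put
$\varepsilon=2z$ in type $C$, and $\varepsilon=1$ in types $B$ and $D$.

\begin{prop}\label{P:reflection}
The coefficient of $[\wt X_{(-,\mu)}]$ in $r[\wt X_{(+,\la)}]$ is
$\varepsilon P_\la^\mu$.
\end{prop}

\begin{proof}
Define $\jmath:X\to\wt X$ by $\jmath(\Sigma)=\Sigma\oplus\C e_{N+1}$. The upper
triangular group of $\wt V$ preserves $\C e_0$ and acts on $e_0^\perp/\C e_0=V$ as
$B$. Hence $\wt X_{(+,\la)}=\{\C e_0\oplus\Sigma:\Sigma\in X_\la\}$, and so
$r\wt X_{(+,\la)}=\jmath(X_\la)$. In the same way the lower triangular group gives
$\wt X^{(-,\mu)}=\jmath(X^\mu)$. The coefficient is therefore
\[
\int_{\wt X}\jmath_*[X_\la]\cdot\jmath_*[X^\mu]
=\int_X e(\mathcal N)\cdot[X_\la]\cdot[X^\mu].
\]
The tangent space of $X$ at $\Sigma$ is an extension of $\mathrm{Sym}^2\Sigma^*$
(type $C$) or $\bigwedge^2\Sigma^*$ (types $B$, $D$) by
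$\Sigma^*\otimes(\Sigma^\perp/\Sigma)$, and likewise for $\wt X$. Passing from
$\Sigma$ to $\jmath(\Sigma)$ leaves $\Sigma^\perp/\Sigma$ unchanged and adds the
weight $z$ to $\Sigma^*$. So the weights of $\mathcal N$ at $\Sigma_\kappa$ are
$z+t_c$ for $c\notin\kappa\cup\bar\kappa$, then $z+t_c$ for $c\in\bar\kappa$, and in
type $C$ also $2z$. Thus $e(\mathcal N)=\varepsilon\,C(z)$.
\end{proof}

\subsection{Second step: expanding the reflection}
Fix $\la$ and $\mu$. For letters $x,y$ define $W_i(x,y)\in\Lambda[z]$ by descending
induction on $i$. Start from
\begin{equation}\label{E:wall}
W_n(x,y)=\begin{cases}
\one_{x=y}+2z\,\one_{(x,y)=(+,-)}&\text{in type }C,\\
\one_{x=y}+z\,\one_{(x,y)=(+,-)}&\text{in type }B,\\
\one_{y=-x}&\text{in type }D.
\end{cases}
\end{equation}
For $1\le i\le n$, write $a=\la(i)$, $b=\mu(i)$, $f=z+t_i$, $\bar f=z-t_i$, and set
\begin{equation}\label{E:rec}
\begin{split}
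W_{i-1}(x,y)={}&\one_{x=y}\,W_i(a,b)+\one_{x>a=y}\,f\,W_i(x,b)\\
&+\one_{x=b>y}\,\bar f\,W_i(a,y)+\one_{x>a=b>y}\,f\bar f\,W_i(x,y).
\end{split}
\end{equation}

\begin{prop}\label{P:rec}
We have $\varepsilon P_\la^\mu=W_0(+,-)$.
\end{prop}

\begin{proof}
For $0\le i<n$, let $s_i$ exchange $e_i$ with $e_{i+1}$ and $e_{\bar i}$ with
$e_{\overline{i+1}}$. Let $s_n$ be the isometry with $e_n\mapsto e_{\bar n}\mapsto\pm e_n$.
All other basis vectors are fixed. We may take $r=s_0s_1\cdots s_n\cdots s_1s_0$.

Identify the Schubert classes of $\wt X$ with their words. For $i<n$, let $u_i$ be
the $\Lambda[z]$-linear operator that swaps the letters in positions $i$ and $i+1$
if the first is larger, and otherwise gives $0$. By Lemma \ref{L:simple}, $s_i$ acts
on a word as $1+(t_i-t_{i+1})u_i$. The element $s_n$ acts on the last letter, by the
matrix \eqref{E:wall} with $t_n$ in place of $z$. In types $C$ and $B$ this is
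Lemma \ref{L:simple}, applied to $s_n$ and to $-s_n$ respectively. In type $D$ it
holds because $s_n$ normalizes the Borel subgroup, and so permutes the Schubert
varieties.

When these actions are composed, the scalar in each factor is acted on by all the
reflections to its left. Now $s_0\cdots s_{i-1}$ sends $t_i$ to $z$ and fixes
$t_{i+1},\dots,t_n$, while $s_i\cdots s_n\cdots s_i$ only changes the sign of $t_i$.
So the root of the left copy of $s_{i-1}$ becomes $z-t_i$, that of the right copy
becomes $z+t_i$, and in the middle factor $t_n$ becomes $z$. Hence $r$ acts on words
as $R_0$, where $R_n$ acts on the last letter by \eqref{E:wall} and
\[
R_{i-1}=\big(1+(z-t_i)u_{i-1}\big)\,R_i\,\big(1+(z+t_i)u_{i-1}\big).
\]
The operator $R_i$ involves only the positions $i,\dots,n$. We claim that $W_i(x,y)$
is the coefficient of $(y,\mu(i+1),\dots,\mu(n))$ in
$R_i(x,\la(i+1),\dots,\la(n))$. This is true for $i=n$. It passes from $i$ to $i-1$
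because the four terms of
\[
R_{i-1}=R_i+f\,R_iu_{i-1}+\bar f\,u_{i-1}R_i+f\bar f\,u_{i-1}R_iu_{i-1}
\]
contribute, in order, the four terms of \eqref{E:rec}. Now take $i=0$ and apply
Proposition \ref{P:reflection}.
\end{proof}

\section{The Pieri reduction in type $C$}\label{S:C}

Let $X=SG(m,2n)$. The following definitions come from \cite{BKT,LR}. We set
$\la_0=0$ and $\mu_{m+1}=N+1$.

\begin{defn}\label{D:arrow}
Write $\la\to\mu$ if $\mu_j\le\la_j\le\mu_{j+1}$ for $1\le j\le m$, and if whenever
$\la_j=\mu_{j+1}=c$ there is an $l$ with $\mu_l<\bar c<\la_l$. Call $c\in[0,N]$ a
\emph{cut} if $c$ or $N-c$ lies in $[\la_j,\mu_{j+1}-1]$ for some $0\le j\le m$. Put
\begin{align*}
\cL=\cL_{\la,\mu}&=\{c\in[1,N]:\la_j<c<\mu_{j+1}\text{ or }\mu_j=\bar c=\la_j
\text{ for some }j\},\\
\cQ=\cQ_{\la,\mu}&=\{c\in[2,n]:c\text{ is a cut and }c-1\text{ is not}\}.
\end{align*}
Let $\nu=[1,N]\setminus\cL$, and let
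$\nu_\cI=\nu\setminus\big(\cI\cup\overline{\cQ\setminus\cI}\big)$ for $\cI\subset\cQ$.
\end{defn}

By \eqref{E:height}, the relation $\la\to\mu$ amounts to two conditions:
\begin{enumerate}
\item[(R1)] $h(c)\in\{0,1\}$ for all $c$;
\item[(R2)] if $c\in\la\cap\mu$ and $h(c)=1$, then $h(\bar c)=1$.
\end{enumerate}
When they hold, $c$ is a cut unless $h(c)=h(N-c)=1$, and
\begin{equation}\label{E:L}
c\in\cL\iff\big(c\notin\la\text{ and }h(c)=0\big)\ \text{ or }\
\big(\bar c\in\la\cap\mu\text{ and }h(\bar c)=0\big).
\end{equation}

\begin{lemma}\label{L:C}
Formula \eqref{E:product} holds in type $C$. If $\la\to\mu$ and $c\in\cQ$, then
$c,\bar c\in\nu$.
\end{lemma}

\begin{proof}
It is immediate from \eqref{E:rec} that, for $i<n$,
\begin{equation}\label{E:two}
W_i(x,y)=0\text{ if }x<y,\qquad W_i(x,x)\text{ does not depend on }x.
\end{equation}
By \eqref{E:wall} this is also true for $i=n$. So only four values remain:
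\[
w_i^{00}=W_i(+,-),\quad w_i^{10}=W_i(\circ,-),\quad
w_i^{01}=W_i(+,\circ),\quad w_i^{11}=W_i(x,x).
\]
The superscripts are to be compared with the pairs $\sigma_i=(h(i),h(N-i))$. Since
$f+\bar f=2z$, the recursion \eqref{E:rec} becomes the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|c|cccc}
a&b&\sigma_i-\sigma_{i-1}&w_{i-1}^{00}&w_{i-1}^{10}&w_{i-1}^{01}&w_{i-1}^{11}\\ \hline
\circ&\circ&(0,0)&f\bar f\,w_i^{00}&\bar f\,w_i^{10}&f\,w_i^{01}&w_i^{11}\\
+&+&(0,0)&\bar f\,w_i^{00}&0&\bar f\,w_i^{01}&w_i^{11}\\
-&-&(0,0)&f\,w_i^{00}&f\,w_i^{10}&0&w_i^{11}\\
\circ&+&(1,0)&\bar f\,w_i^{10}&0&2z\,w_i^{11}&0\\
+&\circ&(-1,0)&0&\bar f\,w_i^{00}&0&w_i^{01}\\
-&\circ&(0,1)&f\,w_i^{01}&2z\,w_i^{11}&0&0\\
\circ&-&(0,-1)&0&0&f\,w_i^{00}&w_i^{10}\\
-&+&(1,1)&2z\,w_i^{11}&0&0&0\\
+&-&(-1,-1)&0&0&0&w_i^{00}
\end{array}
\]
Suppose $\sigma_{i-1}\in\{0,1\}^2$, and consider the entry for
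$w_{i-1}^{\sigma_{i-1}}$. The table and \eqref{E:L} show three things.
\begin{enumerate}
\item[(i)] The entry is $0$ if $\sigma_i\notin\{0,1\}^2$, or if (R2) fails for $c=i$
or $c=\bar i$ (the zeros in the second and third rows). Otherwise it is a multiple
of $w_i^{\sigma_i}$.
\item[(ii)] The multiplier is $\prod_{c\in\cL\cap\{i,\bar i\}}(z+t_c)$, times $2z$
if $\sigma_{i-1}\ne11=\sigma_i$.
\item[(iii)] For such an entry, $\cL\cap\{i,\bar i\}$ is empty exactly when
$\sigma_{i-1}=11$ or $\sigma_i=11$.
\end{enumerate}
We have $\sigma_0=00$, and $2zP_\la^\mu=w_0^{00}$ by Proposition \ref{P:rec}. By (i)
this vanishes unless $\la\to\mu$, and in that case it is the product of the $n$
multipliers and $w_n^{\sigma_n}$. The sequence $\sigma_0,\dots,\sigma_n$ leaves $11$
exactly at the steps $i\in\cQ$, and $\sigma_n=(h(n),h(n))$. If $\sigma_n=00$, the
sequence enters $11$ exactly $\#\cQ$ times, and $w_n^{00}=2z$. If $\sigma_n=11$, it
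enters $\#\cQ+1$ times, and $w_n^{11}=1$. In both cases (ii) gives
$2zP_\la^\mu=(2z)^{\#\cQ+1}C_\nu$. The last assertion follows from (iii).
\end{proof}

We can now prove Theorem \ref{T:intro}, in the stronger form \cite[Theorem 5.3]{LR}.

\begin{thm}[Equivariant Pieri rule for $SG(m,2n)$]\label{T:C}
Let $1\le p\le2n-m$, $m'=m+|\mu|-|\la|$ and $p'=p+|\la|-|\mu|$. Then
$N^\mu_{\la,p}=0$ unless $\la\to\mu$ and $p'\ge0$. Under these two conditions,
\[
N^\mu_{\la,p}=\sum_{\cI\subset\cQ}F\Big(N^{\nu_\cI}_{\nu_\cI,p'}\big(Gr(m',2n)\big)\Big),
\]
and this is nonzero if $X_\mu\subset X_p$.
\end{thm}

\begin{proof}
The coefficient has degree $p'$, so it vanishes if $p'<0$. By Lemmas
\ref{L:special}(b) and \ref{L:C} it also vanishes unless $\la\to\mu$. Suppose both
conditions hold. Writing $2z=(z+t_c)+(z+t_{\bar c})$ once for each $c\in\cQ$, we get
\[
P_\la^\mu=(2z)^{\#\cQ}C_\nu=\sum_{\cI\subset\cQ}C_{\nu_\cI}.
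\]
Comparing degrees shows that $\#\nu_\cI=m'$. Since $n_p=N+1-m'-p'$, the formula
follows from Lemma \ref{L:special}(b) and (c).

By \eqref{E:L} we have $\mu_1\notin\cL$. Each $c\in\cQ$ has $h(c-1)>0$, and hence
$\mu_1<c\le\bar c$. Thus $\mu_1\in\nu_\cI$ for all $\cI$. If $\mu_1\le n_p$, Lemma
\ref{L:app} writes every summand as a nonempty sum of products of factors $t_d-t_c$
with $c<d$. These factors are all positive at the point $t_c=c-\bar c$, so
$N^\mu_{\la,p}\ne0$.
\end{proof}

Each of these factors is a negative root, so the rule is Graham-positive term by term.

\begin{example}
Take $\la=\{2,4,8\}$ and $\mu=\{1,3,5\}$ in $SG(3,8)$, as in \cite[Example 5.4]{LR}.
The words are $(-,+,\circ,+)$ and $(+,\circ,+,-)$, and the table gives
\[
w_0^{00}=2z\,w_1^{11}=2z\,w_2^{01}=(2z)^2w_3^{11}=(2z)^2w_4^{00}=(2z)^3.
\]
So $P_\la^\mu=4z^2$. For $p=5$ we have $n_p=1$, and $N^\mu_{\la,5}=\Phi_1(4z^2)=4t_1^2$.
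\end{example}

\section{The Pieri reduction in type $B$}\label{S:B}

Let $X=OG(m,2n+1)$. The relation $\la\to\mu$, the cuts, $\cL$ and $\nu$ are as in
Definition \ref{D:arrow}, now with $N=2n+1$. Put
\[
\cQ=\{c\in[2,n+1]:c-1\text{ is not a cut, and $c$ is a cut or equals }n+1\}.
\]
If $\delta=1$ and $\cQ\ne\emptyset$, let $\cQ'$ be $\cQ$ with any one element
removed. Otherwise let $\cQ'=\cQ$. For $\cI\subset\cQ'$ set
\begin{equation}\label{E:data}
\nu_\cI=\nu\setminus\big(\cI\cup\overline{\cQ'\setminus\cI}\big),\qquad
m'=\#\nu-\#\cQ',\qquad p'=p+|\la|-|\mu|.
\end{equation}
Finally let $\nu^+=\nu\cup\{n+1\}$.

\begin{thm}[Equivariant Pieri rule for $OG(m,2n+1)$, {\cite[Theorem 6.2]{LR}}]
\label{T:B}
Let $1\le p\le2n-m$. Then $N^\mu_{\la,p}=0$ unless $\la\to\mu$ and $p'\ge0$. Under
these two conditions,
\[
N^\mu_{\la,p}=\begin{cases}
\frac12F\big(N^{\nu^+}_{\nu^+,p'}(Gr(m'+1,2n+1))\big)
&\text{if $p>n-m$ and }\cQ=\emptyset,\\[3pt]
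\sum_{\cI\subset\cQ'}F\big(N^{\nu_\cI}_{\nu_\cI,p'}(Gr(m',2n+1))\big)&\text{otherwise,}
\end{cases}
\]
and this is nonzero if $X_\mu\subset X_p$.
\end{thm}

\begin{lemma}\label{L:B}
Both assertions of Lemma \ref{L:C} hold in type $B$.
\end{lemma}

\begin{proof}
The table and (i)--(iii) are unchanged, and now $P_\la^\mu=w_0^{00}$. With the
present definition of $\cQ$, the sequence $\sigma_0,\dots,\sigma_n$ enters $11$
exactly $\#\cQ$ times. Since $h(n+1)=h(n)$, it ends at $00$ or $11$. In the first
case $n+1\in\cL\setminus\cQ$ and $w_n^{00}=z=z+t_{n+1}$. In the second case
$n+1\notin\cL$ and $w_n^{11}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
As in type $C$, we may assume $\la\to\mu$ and $p'\ge0$. Comparing degrees in
$P_\la^\mu=(2z)^{\#\cQ}C_\nu$ gives
\begin{equation}\label{E:degree}
m'+p'=m+p+\#\cQ-\#\cQ'.
\end{equation}
In the second case of the theorem $\#\cQ-\#\cQ'=\delta$. Hence $n_p=N+1-m'-p'$ and
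\[
P_\la^\mu/(2z)^\delta=(2z)^{\#\cQ'}C_\nu=\sum_{\cI\subset\cQ'}C_{\nu_\cI}.
\]
In the first case $n+1\in\cL$, so $P_\la^\mu/2z=\frac12C_{\nu^+}$, and
$n_p=N+1-(m'+1)-p'$. In both cases Lemma \ref{L:special}(b) and (c) give the
formula. The sets $\nu_\cI$ and $\nu^+$ contain $\mu_1$, and nonvanishing follows as
in Theorem \ref{T:C}.
\end{proof}

\section{The Pieri reduction in type $D$}\label{S:D}

Let $X=OG(m,2n)$. Here $\la\to\mu$ means the following.\footnote{In \cite{LR},
condition (D1) is stated in a combinatorial form, equivalent to ours by
\cite[Proposition A.2]{BKT4}. The number $2n+2-\la_i$ printed there in the third
condition should be $2n+1-\la_i$.}
\begin{enumerate}
\item[(D1)] $X_\mu\subset X_\la$.
\item[(D2)] For each $j$, either $\la_j\le\mu_{j+1}$ or $(\la_j,\mu_{j+1})=(n+1,n)$.
\item[(D3)] If $\la_j=\mu_{j+1}=c$, then $\mu_l<\bar c<\la_l$ for some $l$.
\item[(D4)] If $\la_j=\mu_{j+1}=c$, then $c\notin\{n,n+1\}$.
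\end{enumerate}
Cuts are as in Definition \ref{D:arrow}. To the set $\cL$ of that definition we add
$n$ if $\la_j=n+1<\mu_{j+1}$ for some $j$, and we add $n+1$ if $\la_{j-1}<n=\mu_j$
for some $j$. Put $\nu=[1,2n]\setminus\cL$ and
\[
\cQ=\{c\in[2,n]:c-1\text{ is not a cut, and $c$ is a cut or equals }n\}.
\]
Define $\cQ'$ as in Section \ref{S:B}, and $\nu_\cI$, $m'$, $p'$ by \eqref{E:data}.

\begin{thm}[Equivariant Pieri rule for $OG(m,2n)$, cf.\ {\cite[Theorem 7.4]{LR}}]
\label{T:D}
Let $1\le p\le2n-m-1$. Then $N^\mu_{\la,p}=0$ unless $\la\to\mu$ and $p'\ge0$. Under
these two conditions,
\[
N^\mu_{\la,p}=\begin{cases}
N^{\nu}_{\nu,p'}(OG(m',2n))&\text{if $p\ge n-m$ and }\cQ=\emptyset,\\[3pt]
\sum_{\cI\subset\cQ'}F\big(N^{\nu_\cI}_{\nu_\cI,p'}(Gr(m',2n))\big)&\text{otherwise.}
\end{cases}
\]
If $p'=0$ in the first case, then $m'=n$, and the right side is to be read as $1$ or
$0$ according as $\#(\nu\cap[1,n])$ is odd or even. Apart from this value $0$, the
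coefficient is nonzero if $X_\mu\subset X_p$.
\end{thm}

\begin{lemma}\label{L:D}
Both assertions of Lemma \ref{L:C} hold in type $D$. If $\la\to\mu$, then
$\mu\subset\nu$. If moreover $\cQ=\emptyset$, then $\nu\cap\bar\nu=\emptyset$.
\end{lemma}

\begin{proof}
We have $P_\la^\mu=w_0^{00}$. By \eqref{E:two}, the table and (i)--(iii) apply for
$i<n$. It remains to find $w_{n-1}^{\sigma_{n-1}}$, where
$\sigma_{n-1}=(h(n-1),h(n+1))$. Take $a,b,f,\bar f$ at $i=n$. Since
$h(n+1)-h(n-1)=\one_{b\ne\circ}-\one_{a\ne\circ}$, only the following pairs $(a,b)$
can occur, and \eqref{E:wall} and \eqref{E:rec} give the values shown.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|llll}
\sigma_{n-1}&\multicolumn{4}{l}{(a,b)\mapsto w_{n-1}^{\sigma_{n-1}}}\\ \hline
00&(+,+)\mapsto\bar f&(-,-)\mapsto f&(\circ,\circ)\mapsto f\bar f&(\pm,\mp)\mapsto0\\
10&(+,\circ)\mapsto\bar f&(-,\circ)\mapsto f\\
01&(\circ,+)\mapsto\bar f&(\circ,-)\mapsto f\\
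11&(+,-)\mapsto1&(-,+)\mapsto1&(\circ,\circ)\mapsto1&(\pm,\pm)\mapsto0
\end{array}
\]
If (D1) fails, then $X_\la\cap X^\mu=\emptyset$ and $P_\la^\mu=0$. So assume (D1).
Then $\Sigma_\mu$ meets every $B$-stable subspace in dimension at least as large as
$\Sigma_\la$ does. The subspaces $E_c$ give $h\ge0$. The subspaces $E_n$ and
$E_{n-1}\oplus\C e_{n+1}$ exclude the zeros in the row $00$.

By \eqref{E:height}, (D2) is (R1) for $c\ne n$. Given this, (D4) excludes exactly
the zeros in the row $11$, and (D3) is then (R2) for $c\notin\{n,n+1\}$. So (i) shows
that $P_\la^\mu=0$ unless $\la\to\mu$.

Suppose $\la\to\mu$. The definition of $\cL$ says that
\begin{align*}
n\in\cL&\iff\big(a\ne+,\ h(n)=0\big)\text{ or }\big(a=-,\ h(n+1)=0\big),\\
n+1\in\cL&\iff\big(a\ne-,\ h(n+1)=0\big)\text{ or }\big(b=+,\ h(n-1)=0\big).
\end{align*}
Thus $\cL\cap\{n,n+1\}$ is empty in the row $11$. In the other rows it is the
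nonempty set $\{n,n+1\}\setminus(\la\cup\mu)$. In every row the value shown is the
product of the $z+t_c$ over this set. As $\sigma_0,\dots,\sigma_{n-1}$ enters $11$
exactly $\#\cQ$ times, (ii) gives \eqref{E:product}. The remaining assertions follow
from this description of $\cL\cap\{n,n+1\}$, together with \eqref{E:L} and (iii) for
the other indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
The vanishing statement and the second case are proved as in type $B$. In the first
case $N^\mu_{\la,p}=\Phi_{n_p}(C_\nu/2z)$, and $\nu$ is a Schubert symbol for
$OG(m',2n)$ by Lemma \ref{L:D}. By \eqref{E:degree} we have $m'+p'=m+p$, so the pairs
$(m,p)$ and $(m',p')$ give the same values of $\delta$ and $n_p$.

If $p'\ge1$, the formula is Lemma \ref{L:special}(a) for $OG(m',2n)$. If also
$\mu_1\le n_p$, then $\Sigma_\nu$ lies on the special Schubert variety, because
$\mu_1\in\nu$. The class of a Schubert variety, restricted to a fixed point on that
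variety, is a nonempty sum of products of negative roots \cite{AJS,Billey}. It is
therefore nonzero.

If $p'=0$, then $n\ge m'=m+p\ge n$, so $m'=n=n_p$. Put $A=\nu\cap[1,n]$. Then
$\Phi_n(C_\nu/2z)$ is the sum of the residues of
\[
\frac1{2z}\prod_{c\in A}\frac{z-t_c}{z+t_c}
\]
at the points $-t_c$. All its finite residues add up to $\frac12$, and the residue at
$0$ is $\frac12(-1)^{\#A}$. Hence $N^\mu_{\la,p}=\frac12\big(1-(-1)^{\#A}\big)$.
\end{proof}

\begin{example}\label{E:D}
The proviso for $p'=0$ does not appear in \cite[Theorem 7.4]{LR}, but it is needed.
In $OG(1,8)$ take $\la=\{4\}$, $\mu=\{1\}$ and $p=3$. Then $\la\to\mu$, $p'=0$ and
$X_\mu\subset X_p$, while $\nu=\{1,2,3,4\}$ gives $N^\mu_{\la,3}=0$. Indeed, this
coefficient is the self-intersection number of $X_\la=X_3=\P(E_4)$, which is
disjoint from its translate $\P\langle e_5,\dots,e_8\rangle$.
\end{example}

\begin{remark}
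The rule is Graham-positive term by term, by the argument of
\cite[Corollary A.3]{LR}. For $c<d$, the weight $t_d-t_c$ is a sum of negative roots
unless $(c,d)=(n,n+1)$. This pair can occur in \eqref{E:app} for $\nu_\cI$ only if
$n_p=n$ and $d_{j_i+i-1}=n+1$. That forces $i=j_i=1$, and so $\min\nu_\cI=n$. Then
$\mu_1\ge n$, whence $\cQ=\emptyset$, and $p=n-m$. This is the first case of Theorem
\ref{T:D}, in which $F$ is not used.
\end{remark}

\appendix

\section{A formula for the restriction coefficients}

The following formula is \cite[Lemma A.2]{LR}. We needed it only for positivity and
nonvanishing. We prove it by the usual recursion for divided differences, which is
also used in \cite[\S3]{Samuel}.

Let $\nu\subset[1,N]$ have $m$ elements, let $p\ge0$, and put $k=N+1-m-p$. Suppose
that $\nu\cap[1,k]=\{c_1<\dots<c_\ell\}$ is nonempty, and write
$[k+1,N]\setminus\nu=\{d_1<\dots<d_{p+\ell-1}\}$.

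\begin{lemma}\label{L:app}
With $x_j=\hat t_{c_j}$ and $y_j=\hat t_{d_j}$, we have
\begin{equation}\label{E:app}
N^\nu_{\nu,p}(Gr(m,N))=\sum_{1\le j_1\le\dots\le j_p\le\ell}\
\prod_{i=1}^p\big(y_{j_i+i-1}-x_{j_i}\big).
\end{equation}
\end{lemma}

\begin{proof}
By the type $A$ case of \eqref{E:local}, the left side is
\[
S(p,\ell)=\sum_{j=1}^\ell
\frac{\prod_{i=1}^{p+\ell-1}(y_i-x_j)}{\prod_{i\le\ell,\,i\ne j}(x_i-x_j)}.
\]
We have $S(p,0)=0$ for $p\ge1$, and $S(0,\ell)=1$ for $\ell\ge1$ by Lagrange
interpolation. For $p,\ell\ge1$, write the last factor of each numerator as
$(y_{p+\ell-1}-x_\ell)+(x_\ell-x_j)$. This gives
\[
S(p,\ell)=(y_{p+\ell-1}-x_\ell)\,S(p-1,\ell)+S(p,\ell-1).
\]
The right side of \eqref{E:app} has the same initial values. It satisfies the same
recursion, as one sees by separating the terms with $j_p=\ell$.
\end{proof}

\end{document}
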